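# Global one-loop evolution of an inhomogeneous self-interacting scalar field in an expanding universe

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the renormalized one-loop equations of $\lambda\phi^4$ theory in a four-dimensional flat FRW universe with periodic boundary conditions have a unique solution for all time. The background field may be arbitrarily large and need not be homogeneous, and $\lambda>0$ is arbitrary. The fluctuations may start from any state of finite energy, so that vacuum, thermal and coherent initial conditions are included. The equations contain no ultraviolet cutoff, and we show that their solution is the limit of the cutoff solutions.

## I. Introduction

A scalar condensate in the early universe produces particles, and these particles act back on the condensate. The simplest closed description of this process is the one-loop system. In it a classical background feels the renormalized variance of a linear quantum field, whose mass is in turn set by the background. Cho, Ji, Kim, Lee and Ryu [1] formulated this system in the Heisenberg picture for a homogeneous background, renormalized it following Ringwald [2], and proposed to solve it by iteration. The renormalization of such equations has been developed for homogeneous [3,4] and inhomogeneous [5,6] backgrounds. These works produce finite equations but do not prove that they have solutions. Existence theorems are known for the semiclassical Einstein equation in homogeneous cosmologies [7,8]. Without symmetry, a semiclassical scalar model has been solved perturbatively [9], its initial value problem has been the subject of conjectures [10], and semiclassical gravity has been solved after linearization about flat space [11]. For the inhomogeneous Dirac sea, global solutions are known at a fixed cutoff [12].

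Our aim is to solve the one-loop system globally in time, without symmetry, cutoff or smallness assumptions. We know of no earlier result of this kind for a renormalized back-reaction problem in four dimensions. The main step is to show that the renormalized energy controls both the background and the produced particles, uniformly in the cutoff. Several of our tools come from other work. We isolate the divergence by an integration by parts in time, as is done for homogeneous backgrounds in Ref. [4]. We estimate the variance by space-time bounds of Klainerman–Machedon type [13], which have been applied to density matrices and pair amplitudes in Ref. [14]. The use of an energy relative to the vacuum follows Refs. [12,15], and a momentum splitting that depends on the solution goes back to Brezis and Gallouet [16].

## II. Massive Scalar Field

We take the metric $ds^2=a(\eta)^2(-d\eta^2+d\mathbf x^2)$. The conformal time $\eta$ ranges over an interval $I\ni0$, the scale factor is positive and $C^3$, and $\mathbf x$ lies in a periodic box of arbitrary side $L$. We first study a rescaled field $\hat\psi=a\hat\varphi$ with a given real effective mass,

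$$\hat\psi''-\Delta\hat\psi+U(\eta,\mathbf x)\hat\psi=0 .\tag{1}$$

The Fourier modes do not decouple, so we expand about unit mass and put $\omega=(1-\Delta)^{1/2}$ and $V=U-1$.

We write $X_{pq}$ for the matrix elements of an operator between normalized plane waves, and

$$k=p-q,\qquad \Omega=\omega_p+\omega_q\ge\omega_k,\qquad \int_p=L^{-3}\sum_p .$$

Thus $V_{pq}=V_k$ is a Fourier coefficient of $V$. The projection on $|p|\le\Lambda$ is $P_\Lambda$. The symbols $\bar X$ and $\mathrm{Re}\,X$ refer to the kernel $X(\mathbf x,\mathbf y)$. The $L^r$ norm is $\|\cdot\|_r$, and in mixed norms such as $L^2H^s$ the time norm comes first. Constants, including those implied by $\lesssim$, may depend on $L$, on the parameters, and on a fixed compact subinterval of $I$, but never on the cutoff. We evolve toward the future, the past being treated in the same way.

The Heisenberg operators $\hat A=(\omega^{1/2}\hat\psi+i\omega^{-1/2}\hat\psi')/\sqrt2$ satisfy

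$$i\hat A'=\omega\hat A+v(\hat A+\hat A^\dagger),\qquad v=\tfrac12\omega^{-1/2}V\omega^{-1/2}.\tag{2}$$

The Sobolev embedding $H^{1/2}\subset L^3$ gives

$$\|\omega^{1/2}v\|_{\rm op}=\|v\omega^{1/2}\|_{\rm op}\lesssim\|V\|_6 .\tag{3}$$

For $V\in L^2L^6$ the Dyson series for Eq. (2) therefore converges. It expresses $\hat A(\eta)$ through the constant operators $\hat A(0)$ and $\hat A^\dagger(0)$.

We need only the moments

$$\gamma(\mathbf x,\mathbf y)=\langle\hat A^\dagger(\mathbf y)\hat A(\mathbf x)\rangle,\qquad \alpha(\mathbf x,\mathbf y)=\langle\hat A(\mathbf x)\hat A(\mathbf y)\rangle,$$

which we collect in $\Xi=(\gamma,\alpha)$. They determine the equal-time two-point function,

$$\langle\hat\psi(\mathbf x)\hat\psi(\mathbf y)\rangle=\Bigl(\frac1{2\omega}+\Gamma\Bigr)(\mathbf x,\mathbf y),\qquad\Gamma=\omega^{-1/2}\,\mathrm{Re}(\gamma+\alpha)\,\omega^{-1/2}.\tag{4}$$

From Eq. (2) we obtain

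$$\Xi'=-i\bigl([\omega,\gamma],\ \omega\alpha+\alpha\omega+v\bigr)+\mathcal K_V\Xi,\tag{5}$$

$$\mathcal K_V\Xi=-i\bigl([v,\gamma]+v\bar\alpha-\alpha v,\ \ v\alpha+\alpha v+v\bar\gamma+\gamma v\bigr).$$

Let $\mathcal X$ be the space of pairs of operators with finite norm

$$\|\Xi\|_{\mathcal X}=\|\omega^{1/3}\gamma\,\omega^{1/3}\|_{\rm HS}+\|\Omega^{1/3}\alpha\|_{\rm HS}.$$

Here HS denotes the Hilbert–Schmidt norm, and $\Omega^{1/3}$ multiplies matrix elements. The last term is equivalent to $\|\omega^{1/3}\alpha\|_{\rm HS}+\|\alpha\omega^{1/3}\|_{\rm HS}$. The free evolution

$$S(\eta)\Xi=(e^{-i\eta\omega}\gamma e^{i\eta\omega},\ e^{-i\eta\omega}\alpha e^{-i\eta\omega})$$

is isometric on $\mathcal X$. In each term of $\mathcal K_V\Xi$, a weight standing next to $v$ is absorbed by Eq. (3). Hence

$$\|\mathcal K_V\Xi\|_{\mathcal X}\lesssim\|V\|_6\|\Xi\|_{\mathcal X}.\tag{6}$$

The source $v$ in Eq. (5) is too singular to lie in $\mathcal X$. We remove it by the shift

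$$\sigma=\alpha+D(V),\qquad D(V)_{pq}=\frac{V_k}{2\Omega\sqrt{\omega_p\omega_q}} .\tag{7}$$

By Eq. (A1) of the Appendix, $\int_p\Omega^{-4/3}(\omega_p\omega_q)^{-1}\lesssim\omega_k^{-1/3}$ at fixed $k$, so that

$$\|\Omega^{1/3}D(V)\|_{\rm HS}\lesssim\|V\|_{H^{-1/6}}.\tag{8}$$

Since $\Omega D(V)=v$, the pair $Y=(\gamma,\sigma)$ satisfies

$$Y(\eta)=S(\eta)Y(0)+\int_0^\eta S(\eta-s)\mathcal F(s)\,ds,\qquad \mathcal F=\mathcal K_V\bigl[Y-(0,D(V))\bigr]+(0,D(V')).\tag{9}$$

On an interval $[0,T]$ with $T\le1$ we measure the potential by

$$\|V\|_{\mathcal V}=\|V\|_{L^\infty H^{1/2}}+\|V\|_{L^2L^6}+\|V'\|_{L^3H^{-1/6}} .$$

Suppose that $\Xi(0)\in\mathcal X$ and that $T^{1/2}\|V\|_{\mathcal V}$ is small. By Eqs. (6) and (8), Eq. (9) is then a contraction in $C([0,T];\mathcal X)$, and its solution obeys

$$\|Y\|_{L^\infty\mathcal X}+\|\mathcal F\|_{L^1\mathcal X}\lesssim\|\Xi(0)\|_{\mathcal X}+\|V\|_{\mathcal V}.\tag{10}$$

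After undoing the shift, this solution and the moments of $\hat A$ satisfy the same linear integral equation in bounded operators. They coincide by Gronwall's inequality.

To specify the initial state, we define

$$h^2=-\Delta+U(0)+M_0^2P_{M_0},\qquad \hat B=\frac{h^{1/2}\hat\psi(0)+ih^{-1/2}\hat\psi'(0)}{\sqrt2},\tag{11}$$

where $M_0\ge0$ is any number for which $h^2$ is strictly positive. One may take $M_0=0$ when $-\Delta+U(0)>0$, and a large $M_0$ accommodates unstable long-wavelength modes. A potential in $H^{1/2}\subset L^3$ is infinitesimally form bounded with respect to $-\Delta$. Thus $c\omega^2\le h^2\le C\omega^2$, and operator monotonicity of the square root gives $c\omega\le h\le C\omega$.

We say that a state with $\langle\hat\psi\rangle=\langle\hat\psi'\rangle=0$ has *finite energy* if, for some such $M_0$,

$$\mathrm{Tr}(hn)<\infty,\qquad n(\mathbf x,\mathbf y)=\langle\hat B^\dagger(\mathbf y)\hat B(\mathbf x)\rangle .\tag{12}$$

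The state need not be Gaussian or translation invariant.

Let $e_j$ be real orthonormal eigenfunctions of $h$ with eigenvalues $h_j$. Then $\hat\psi=\sum_j(u_j\hat B_j+u_j^*\hat B_j^\dagger)$, where $u_j$ solves Eq. (1) with $u_j(0)=e_j/\sqrt{2h_j}$ and $u_j'(0)=-ih_ju_j(0)$. The three initial conditions of Ref. [1] take the following form.

### A. Vacuum State

The state annihilated by all $\hat B_j$ has $n=0$. Its Wightman function is $\sum_ju_j(\eta_1,\mathbf x_1)u_j^*(\eta_2,\mathbf x_2)$.

Reference [1] diagonalizes the Hamiltonian of the unrescaled field instead, which adds $(a'/a)u_j$ to $u_j'(0)$. For homogeneous $U$ this contributes $[a'(0)/a(0)]^2/(4|p|^3)$ to the nonoscillating part of $|u_p|^2$ at large $p$. The resulting logarithmic divergence, which appears in Ref. [3], depends on the initial condition. We therefore use the rescaled field, as in Ref. [4].

### B. Thermal Equilibrium

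Here $n=(e^{\beta h}-1)^{-1}$, and the energy is finite because $h\ge c\omega$. The Wightman function acquires the additional term

$$\sum_j\frac{2\,\mathrm{Re}\,[u_j(\eta_1,\mathbf x_1)u_j^*(\eta_2,\mathbf x_2)]}{e^{\beta h_j}-1}.$$

### C. Coherent State

A coherent state is obtained by displacing either of these states by classical data $(\chi_0,\chi_1)\in H^1\times L^2$. In the interacting problem the displacement is the initial value of the background. The fluctuations about it are in the state of Sec. II A or II B.

## III. Self-Interacting Scalar Field

We now take the potential $\frac12(m^2+\xi\mathcal R)\phi^2+\frac14\lambda\phi^4$ and write $a\hat\phi=\chi+\hat\psi$. The one-loop equations consist of Eq. (1) and

$$\chi''-\Delta\chi+(\mu+\lambda\chi^2+3\lambda\rho)\chi=0,\qquad U=\mu+3\lambda\chi^2,\tag{13}$$

where $\mu=a^2[m^2+(\xi-\frac16)\mathcal R]$. The renormalized variance $\rho=a^2\langle\hat\varphi^2\rangle_{\rm ren}$ is defined by point splitting,

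$$\rho=\lim_{\mathbf z\to0}\Bigl[\langle\hat\psi(\mathbf x+\mathbf z)\hat\psi(\mathbf x)\rangle-\frac1{4\pi^2|\mathbf z|^2}-\frac{U(\mathbf x)}{8\pi^2}\ln(\kappa a|\mathbf z|)\Bigr]+f_0(\eta).\tag{14}$$

The subtracted terms are the Hadamard singularity at equal times, and $\kappa>0$ is the renormalization scale. We allow any $f_0\in C^1(I)$. This covers the usual finite renormalizations, in which $f_0$ is a linear combination of $a^2m^2$ and $a^2\mathcal R$.

To state the cutoff version, we use the two functions

$$G(\mathbf z)=\int_p\frac{e^{ip\cdot\mathbf z}}{2\omega_p}=\frac1{4\pi^2|\mathbf z|^2}+\frac{\ln|\mathbf z|}{8\pi^2}+c_1+o(1),$$

$$b(\mathbf z)=\int_p\frac{e^{ip\cdot\mathbf z}}{4\omega_p^3}=-\frac{\ln|\mathbf z|}{8\pi^2}+c_2+o(1).\tag{15}$$

The expansions hold because these are the periodizations of $K_1(|\mathbf z|)/(4\pi^2|\mathbf z|)$ and $K_0(|\mathbf z|)/(8\pi^2)$. We put

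$$g=-c_2-\frac{\ln\kappa a}{8\pi^2},\qquad f=f_0+c_1-\frac{\ln\kappa a}{8\pi^2},\qquad b_\Lambda=\int_{|p|\le\Lambda}\frac1{4\omega_p^3}.$$

In the cutoff system $\hat\psi$ has only the modes $|p|\le\Lambda$, and $U$ in Eq. (1) becomes $P_\Lambda UP_\Lambda$. The variance is replaced by

$$\rho_\Lambda=\Gamma(\mathbf x,\mathbf x)+(b_\Lambda+g)V+f .\tag{16}$$

This amounts to a mass counterterm and the familiar coupling counterterm $\delta\lambda=9\lambda^2(b_\Lambda+g)\simeq(9\lambda^2/8\pi^2)\ln(\Lambda/\kappa a)$. The initial cutoff state is obtained by replacing $h$ with $h_\Lambda=(P_\Lambda h^2P_\Lambda)^{1/2}$ in Eq. (11) and compressing the two-point functions of $\hat B$ by $P_\Lambda$.

We measure the background by

$$\|\chi\|_Z=\|\chi\|_{L^\infty H^1}+\|\chi'\|_{L^\infty L^2}+\|\chi\|_{L^3L^{18}},$$

and require $(\chi,\chi')$ to be continuous in time with values in $H^1\times L^2$.

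**Theorem.** *Let $\lambda>0$, and let $m^2$ and $\xi$ be real. Take any real data $(\chi_0,\chi_1)\in H^1\times L^2$ for the background and any initial state of finite energy for the fluctuations. Then the following hold.*

1. *Equations (1), (13) and (14) have a solution on all of $I$. It is unique among solutions whose $Z$ norm is finite on compact intervals. One has $\Xi\in C(I;\mathcal X)$, and the limit (14) exists in $L^2_{\rm loc}H^{1/6}$.*
2. *On each compact interval, $(\chi,\Xi,\rho)$ in $Z\times C\mathcal X\times L^2H^{1/6}$ is a locally Lipschitz function of $(\chi_0,\chi_1,\Xi(0))$ in $H^1\times L^2\times\mathcal X$.*
3. *On each compact interval, the cutoff solutions exist for large $\Lambda$ and converge to this solution in the same norms.*
4. *The state has finite energy at every time, with $h$ built from $U$ at that time.*

By uniqueness, translation-invariant data give a homogeneous solution. Equations (1) and (13) then reduce to the renormalized field equations of Ref. [1] in box normalization.

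## IV. Renormalization

We prove the theorem in four steps. We estimate the variance for a given background, solve the coupled equations for a short time, bound the energy, and remove the cutoff.

### A. Variance

For an operator $X$, let $d_{\mathbf z}[X](\mathbf x)=(\omega^{-1/2}X\omega^{-1/2})(\mathbf x+\mathbf z,\mathbf x)$. Equations (4) and (7) give

$$\Gamma(\mathbf x+\mathbf z,\mathbf x)+b(\mathbf z)V(\mathbf x)=\mathrm{Re}\,d_{\mathbf z}[\gamma+\sigma]+\ell_{\mathbf z}V,\tag{17}$$

where $\ell_{\mathbf z}$ is the Fourier multiplier

$$\ell_{\mathbf z}(k)=\int_pe^{ip\cdot\mathbf z}\Bigl[\frac1{4\omega_p^3}-\frac1{2\omega_p\omega_q\Omega}\Bigr].\tag{18}$$

Appendix A shows that this sum converges absolutely and is $O(\ln2\omega_k)$. Thus $\ell_{\mathbf z}$ maps $H^{1/2}$ to $H^{1/6}$ and is strongly continuous in $\mathbf z$.

We apply the estimates (A2) and (A3) for the free evolution to each term of Eq. (9). Minkowski's inequality then gives

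$$\|d_{\mathbf z}[\gamma+\sigma]\|_{L^2H^{1/6}}\lesssim\|Y(0)\|_{\mathcal X}+\|\mathcal F\|_{L^1\mathcal X}.\tag{19}$$

The dependence on $\mathbf z$ is through left multiplication by $e^{ip\cdot\mathbf z}$, which is strongly continuous on $\mathcal X$ and commutes with $S$. The right side of Eq. (17) is therefore continuous in $\mathbf z$ with values in $L^2H^{1/6}$.

We insert Eqs. (4), (15) and (17) into Eq. (14). The logarithms of $|\mathbf z|$ cancel because $U=1+V$, and the limit is

$$\rho=\mathrm{Re}\,d_0[\gamma+\sigma]+(\ell_0+g)V+f .\tag{20}$$

By Eqs. (10) and (19),

$$\|\rho\|_{L^2H^{1/6}}\lesssim1+\|\Xi(0)\|_{\mathcal X}+\|V\|_{\mathcal V}.\tag{21}$$

In the cutoff system $v$ and $D$ are compressed by $P_\Lambda$. Equation (16) then takes the form (20), with $\ell_0$ replaced by

$$\ell^\Lambda(k)=b_\Lambda-\int_{|p|,|q|\le\Lambda}\frac1{2\omega_p\omega_q\Omega}.\tag{22}$$

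By Appendix A, $|\ell^\Lambda(k)|\lesssim\ln2\omega_k$ and $\ell^\Lambda(k)\to\ell_0(k)$. All the estimates obtained so far thus hold uniformly in $\Lambda$.

### B. Short Times

We use the Strichartz estimate [17]

$$\|\chi\|_Z\lesssim\|\chi_0\|_{H^1}+\|\chi_1\|_2+\|\chi''-\Delta\chi\|_{L^1L^2}.\tag{23}$$

For $T\le1$ it carries over from $\mathbb R^3$ to the box by finite speed of propagation.

The $Z$ norm controls $L^4L^{12}$ by interpolation. Hölder's inequality and the embeddings $W^{1,3/2}\subset H^{1/2}$, $L^{9/5}\subset H^{-1/6}$ and $H^{1/6}\subset L^{9/4}$ then give

$$\|\chi\tilde\chi\|_{\mathcal V}\lesssim\|\chi\|_Z\|\tilde\chi\|_Z,\qquad \|\rho\chi\|_{L^1L^2}\lesssim T^{1/6}\|\rho\|_{L^2H^{1/6}}\|\chi\|_Z .\tag{24}$$

Choose $R\ge1$ such that $\|\chi_0\|_{H^1}+\|\chi_1\|_2\le R$ and $\|\Xi(0)\|_{\mathcal X}\le R^2$, and let

$$T=cR^{-12}.\tag{25}$$

Given $\chi$ in the ball $\|\chi\|_Z\le C_0R$, we compute $V$, solve Eq. (9), and form $\rho$. Let $\Phi(\chi)$ solve the linear wave equation with data $(\chi_0,\chi_1)$ and source $-(\mu+\lambda\chi^2+3\lambda\rho)\chi$.

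We have $\|V\|_{\mathcal V}\lesssim R^2$, so Eq. (10) applies for small $c$ and yields

$$\|Y\|_{L^\infty\mathcal X}+\|\mathcal F\|_{L^1\mathcal X}+\|\rho\|_{L^2H^{1/6}}\lesssim R^2 .\tag{26}$$

The source is therefore $O(T^{1/6}R^3)$ in $L^1L^2$.

For two backgrounds, the difference $\delta Y$ obeys a linear equation of the form (9) with forcing

$$\mathcal K_V\,\delta Y+\mathcal K_{\delta V}\tilde\Xi-\mathcal K_V(0,D(\delta V))+(0,D(\delta V')),$$

where $\tilde\Xi$ belongs to the second background. The last three terms have $L^1\mathcal X$ norm $\lesssim(1+T^{1/2}R^2)\|\delta V\|_{\mathcal V}$. It follows that

$$\|\delta\Xi\|_{L^\infty\mathcal X}+\|\delta\rho\|_{L^2H^{1/6}}\lesssim\|\delta\Xi(0)\|_{\mathcal X}+R\|\delta\chi\|_Z .\tag{27}$$

For fixed data the sources thus differ by $O(T^{1/6}R^2\|\delta\chi\|_Z)$. With $C_0$ large and then $c$ small, $\Phi$ is a contraction of the ball. This gives a solution on $[0,T]$ that depends on the data in a Lipschitz manner. Applied on sufficiently short intervals, the same difference estimate proves uniqueness in $Z$.

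The cutoff maps $\Phi_\Lambda$ are contractions with the same constants. Suppose that $\Xi^\Lambda(0)\to\Xi(0)$ in $\mathcal X$, and fix $\chi$. The errors produced in Eq. (9) by compressing $v$ and $D$ tend to zero in $L^1\mathcal X$ by dominated convergence. Indeed, $P_\Lambda\to1$ strongly, and products of strongly convergent projections with Hilbert–Schmidt operators converge in norm. Likewise $\ell^\Lambda V\to\ell_0V$ in $L^2H^{1/6}$.

Hence $\Phi_\Lambda(\chi)\to\Phi(\chi)$, and the fixed points converge. We conclude that convergence of the data implies convergence of $(\chi,\Xi,\rho)$ on $[0,T]$.

### C. Energy

For a solution of the cutoff system we define

$$\begin{aligned}E={}&\tfrac12\|\chi'\|_2^2+\tfrac12\|\nabla\chi\|_2^2+\tfrac12\mu\|\chi\|_2^2+\tfrac\lambda4\|\chi\|_4^4\\&+\mathrm{Tr}(\omega\gamma)+\tfrac12\mathrm{Tr}(V\Gamma)+\tfrac14(b_\Lambda+g)\|V\|_2^2+\tfrac12f\!\int\! V .\end{aligned}\tag{28}$$

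The two traces make up the expectation value of the normal-ordered Hamiltonian of the fluctuations. Their time derivative is therefore $\frac12\mathrm{Tr}(V'\Gamma)$. Using $V'=\mu'+6\lambda\chi\chi'$ and Eq. (13), we find

$$E'=\tfrac12\mu'\!\int(\chi^2+\rho_\Lambda)+\tfrac14g'\|V\|_2^2+\tfrac12f'\!\int\! V .\tag{29}$$

Since $\mu$ and $g$ may be negative, we add a mass for finitely many modes:

$$\mathcal E=E+\tfrac12M^2\,\mathrm{Tr}(P_M\Gamma)+C_* .$$

Put $W=3\lambda\chi^2$. Appendix B shows that $M$ and $C_*$ can be chosen so that

$$\mathcal E\ge1+\tfrac12\|\chi'\|_2^2+\tfrac12\|\nabla\chi\|_2^2+\|W\|_2^2+\tfrac12\mathrm{Tr}(\omega^{8/9}\gamma)\tag{30}$$

for every background, every state and every $\Lambda\ge M$.

This also bounds $\alpha$. The Cauchy–Schwarz inequality for the state gives

$$|\langle\zeta_1,\alpha\zeta_2\rangle|^2\le\langle\zeta_1,\gamma\zeta_1\rangle\,\langle\zeta_2,(1+\bar\gamma)\zeta_2\rangle\tag{31}$$

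for all test functions. Thus $\|\omega^{4/9}\alpha\|_{\rm HS}^2\le(1+\mathrm{Tr}\,\gamma)\,\mathrm{Tr}(\omega^{8/9}\gamma)$. As $\alpha$ is symmetric and $\gamma\ge0$, we obtain

$$\|\chi\|_{H^1}^2+\|\chi'\|_2^2+\|\omega^{4/9}\gamma\,\omega^{4/9}\|_{\rm HS}+\|\Omega^{4/9}\alpha\|_{\rm HS}\lesssim\mathcal E .\tag{32}$$

Starting from a time at which $\mathcal E=\mathcal E_0$, we may therefore take $R^2=C\mathcal E_0$ and $T=c\,\mathcal E_0^{-6}$ in Sec. IV B.

We next estimate the growth of $\mathcal E$ during this step. The derivative of $\mathrm{Tr}(P_M\Gamma)$ is a quadratic expectation value in finitely many modes, so it is $\lesssim1+\mathrm{Tr}\,\gamma$. By Eq. (30), every term of $\mathcal E'$ is then $O(\mathcal E)$, except possibly the one containing $\rho_\Lambda$. Because $\ell^\Lambda(0)=0$, this term involves

$$\int\rho_\Lambda=\mathrm{Tr}(\omega^{-1}\gamma)+g\!\int\! V+fL^3+\mathrm{Re}\sum_{|p|\le\Lambda}\frac{\sigma_{pp}}{\omega_p}.\tag{33}$$

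The first three terms are $O(\mathcal E)$. We split the last sum at $N=\mathcal E_0^9$.

For the low momenta, Eq. (31) gives $|\alpha_{pp}|^2\le\gamma_{pp}(1+\gamma_{-p,-p})$. Using $\sum_{|p|\le N}\omega_p^{-26/9}\lesssim N^{1/9}$ and Eq. (7), we get

$$\sum_{|p|\le N}\frac{|\sigma_{pp}|}{\omega_p}\lesssim\mathrm{Tr}\,\gamma+N^{1/18}\bigl[\mathrm{Tr}(\omega^{8/9}\gamma)\bigr]^{1/2}+\|V\|_2\ln2N\lesssim\mathcal E+\mathcal E_0 .\tag{34}$$

For the high momenta, we apply Eq. (A3) at $k=0$ to $(1-P_N)\sigma$ in Eq. (9). The weight $\Omega^{1/3}$ supplies a factor $N^{-1/3}$, and Eq. (26) gives

$$\int_0^T\Bigl|\sum_{|p|>N}\frac{\sigma_{pp}}{\omega_p}\Bigr|d\eta\lesssim T^{1/2}N^{-1/3}\mathcal E_0\lesssim T\mathcal E_0 .\tag{35}$$

Combining these bounds, we have

$$\mathcal E(\eta)\le(1+CT)\mathcal E_0+C\int_0^\eta\mathcal E(s)\,ds$$

throughout the step. By Gronwall's inequality, $\mathcal E\le\mathcal E_0e^{2CT}$. The constant does not depend on $\mathcal E_0$, so successive steps give

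$$\mathcal E(\eta)\le\mathcal E(0)\,e^{2C(\eta+1)} .\tag{36}$$

In particular, the step lengths are bounded below. The cutoff solution thus exists on the whole compact interval and satisfies Eq. (36) there.

### D. Removal of the Cutoff

Appendix B shows that, for a state of finite energy, $\mathcal E(0)$ is bounded in $\Lambda$ and the matrix elements of $\Xi^\Lambda(0)$ converge to those of $\Xi(0)$. By Eq. (32), the elements with $|p|>N$ or $|q|>N$ contribute $O(N^{-1/9})$ to the $\mathcal X$ norm, uniformly in $\Lambda$. Hence $\Xi(0)\in\mathcal X$ and $\Xi^\Lambda(0)\to\Xi(0)$ in $\mathcal X$.

Equations (32) and (36) now provide a single $R$, and therefore a single step length $T$, for all large $\Lambda$ and all starting times in the compact interval. By Sec. IV B, the cutoff solutions converge on the first step to a solution without cutoff. Their values at the end of this step converge as well, and the limit obeys the same bound $R$. After finitely many repetitions we cover the interval.

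The compact interval was arbitrary and the solution is unique, so statements 1 and 3 follow. Statement 2 follows by iterating the local Lipschitz estimate over finitely many steps. Statement 4 is proved at the end of Appendix B. This completes the proof.

## V. Conclusion

We have shown that the renormalized one-loop equations determine the background and the Heisenberg field for as long as the given FRW geometry is regular. Neither a large inhomogeneous background nor an unstable band of modes can produce a singularity at finite time. The solution is the limit of the cutoff dynamics with the usual counterterms, and the Wightman functions of Sec. II apply to it with the self-consistent mass $U=\mu+3\lambda\chi^2$.

The sign of $\lambda$ enters through $3\lambda\chi^2\ge0$. For a nonnegative potential, the vacuum energy is bounded below by its expansion to second order, and the coupling counterterm compensates the second-order term at every momentum transfer.

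Our result concerns a prescribed scale factor and a box of arbitrary finite size. We have not treated the infinite-volume limit or the propagation of the full Hadamard condition. The theorem also does not cover the Hartree and large-$N$ resummations, in which $\rho$ enters the mass of the fluctuations and a Landau pole appears.

## Appendix A: Mode Sums

In this appendix $k$ is fixed and $q=p-k$. The basic estimate is

$$\int_{j\le\Omega<j+1}\frac1{\omega_p\omega_q}\le C\qquad\text{for all }j\text{ and }k.\tag{A1}$$

Moving $p$ within its lattice cell changes $\omega_p$ and $\omega_q$ by a bounded amount and by a bounded factor. Also $0\le\omega_p-|p|\le1$. The sum is therefore at most a constant times $\int d^3p/(r_1r_2)$, where $r_1=|p|$ and $r_2=|p-k|$, taken over a region in which $r_1+r_2$ lies in an interval of bounded length. For $k\ne0$ we have $d^3p/(r_1r_2)=2\pi\,dr_1dr_2/|k|$ and $|r_1-r_2|\le|k|$. The integral is thus at most $2\pi$ times that length. For $k=0$ the same bound follows in polar coordinates.

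The $k$th Fourier coefficient of $d_{\mathbf z}[X]$ is $\int_pe^{ip\cdot\mathbf z}X_{pq}(\omega_p\omega_q)^{-1/2}$. Separating the regions $|p|\le|k|/2$, $|q|\le|k|/2$ and their complement, one finds $\int_p(\omega_p\omega_q)^{-5/3}\lesssim\omega_k^{-1/3}$. The Cauchy–Schwarz inequality then gives

$$\|d_{\mathbf z}[\gamma]\|_{H^{1/6}}\lesssim\|\omega^{1/3}\gamma\,\omega^{1/3}\|_{\rm HS}.\tag{A2}$$

For the pair amplitude we use the oscillation in time:

$$\int_0^1\Bigl|\int_p\frac{e^{-i\eta\Omega}\sigma_{pq}}{\sqrt{\omega_p\omega_q}}\Bigr|^2d\eta\lesssim\sum_p|\sigma_{pq}|^2 .\tag{A3}$$

To prove this, let $F_j(\eta)$ be the part of the inner sum with $j\le\Omega<j+1$. By Eq. (A1), $\sup_\eta|F_j|^2\lesssim\sum_{j\le\Omega<j+1}|\sigma_{pq}|^2$. The function $\zeta(\eta)=2\sin\eta/\eta$ is square integrable, exceeds $1$ on $[0,1]$, and has Fourier support in $[-1,1]$. The Fourier supports of the functions $\zeta F_j$ consequently have bounded overlap. Plancherel's theorem bounds the left side of Eq. (A3) by $C\sum_j\|\zeta F_j\|_{L^2(\mathbb R)}^2$, which proves the claim.

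Since $\Omega\ge\omega_k$, multiplying Eq. (A3) by $\omega_k^{1/3}$ and summing over $k$ gives the bound used in Eq. (19).

Finally, let $t_p$ be the bracket in Eq. (18). For $\omega_p\ge2\omega_k$, the inequality $|\omega_p-\omega_q|\le|k|$ gives $|t_p|\lesssim\omega_k\omega_p^{-4}$, whose sum is $O(1)$. For $\omega_p<2\omega_k$, the first term of $t_p$ sums to $O(\ln2\omega_k)$. The second sums to $O(1)$ by Eq. (A1), because $\omega_k\le\Omega\le5\omega_k$ there. Thus $\int_p|t_p|\lesssim\ln2\omega_k$.

The cutoff multiplier can be written as

$$\ell^\Lambda(k)=\int_{|p|\le\Lambda}t_p+\int_{|p|\le\Lambda<|q|}\frac1{2\omega_p\omega_q\Omega}.$$

If $\Lambda\ge4\omega_k$, then $\Omega=2\Lambda+O(\omega_k)$ and $\Omega\ge\Lambda$ in the last sum, which is $O(\omega_k/\Lambda)$ by Eq. (A1). If $\Lambda<4\omega_k$, then $\Omega$ is comparable to $\omega_k$ and the sum is $O(1)$. This proves the bound on $\ell^\Lambda$ and its convergence to $\ell_0$.

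## Appendix B: Expectation Values

Traces and momentum sums are here restricted to $|p|\le\Lambda$. For a positive diagonal matrix $\varpi$ and a Hermitian matrix $X$ with $\varpi^2+X>0$, we have

$$\mathrm{Tr}\sqrt{\varpi^2+X}-\mathrm{Tr}\,\varpi=\frac1\pi\int_0^\infty\mathrm{Tr}\ln(1+X_y)\,dy,\tag{B1}$$

where $X_y=(\varpi^2+y^2)^{-1/2}X(\varpi^2+y^2)^{-1/2}$. This follows by applying $\int_0^\infty\ln(1+s^2/y^2)\,dy=\pi s$ to the eigenvalues. The first two orders in $X$ are

$$\frac1\pi\int_0^\infty\mathrm{Tr}\bigl(X_y-\tfrac12X_y^2\bigr)dy=\frac12\mathrm{Tr}(\varpi^{-1}X)-\frac14\sum_{p,q}\frac{|X_{pq}|^2}{\varpi_p\varpi_q(\varpi_p+\varpi_q)}.\tag{B2}$$

If $X\ge0$, then Eq. (B2) is a lower bound for Eq. (B1), since $\ln(1+x)\ge x-x^2/2$ for $x\ge0$.

**Lower bound on the energy.** Put

$$\nu=\omega-\tfrac12\omega^{8/9},\qquad\theta=(\nu/\omega)^{1/2},\qquad\mu_1=\mu-1,\qquad w=\mu_1+M^2P_M .$$

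Then $\frac12\le\theta^2\le1$ and $V=\mu_1+W$. We take $M\ge1$ and $M^2\ge4\sup|\mu_1|$, so that $\varpi^2=\nu^2+\theta^2w$ is positive. Consider

$$Q=\mathrm{Tr}(\nu\gamma)+\tfrac12\mathrm{Tr}[(w+W)\Gamma]+\tfrac14b_\Lambda\|\mu_1+W\|_2^2 .$$

Write $\hat\psi=\theta\,(2\nu)^{-1/2}(\hat A+\hat A^\dagger)$. The two traces are then the expectation value of a system of oscillators with squared frequency matrix $\varpi^2+\theta W\theta$, minus the normal-ordering constant $\frac12\mathrm{Tr}\,\nu+\frac14\mathrm{Tr}[(w+W)\omega^{-1}]$. In any state, the oscillator energy is at least $\frac12\mathrm{Tr}\sqrt{\varpi^2+\theta W\theta}$.

Because $W\ge0$, we may bound this from below by Eq. (B2). In the second-order term we use

$$\frac{\theta_p^2\theta_q^2}{\varpi_p\varpi_q(\varpi_p+\varpi_q)}\le\frac14\Bigl(\frac{\theta_p^4}{\varpi_p^3}+\frac{\theta_q^4}{\varpi_q^3}\Bigr),\qquad\sum_q|W_{pq}|^2\le L^{-3}\|W\|_2^2 .$$

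The result is

$$\begin{aligned}Q\ge{}&L^3\!\int_p\Bigl[\frac{\varpi-\nu}2-\frac w{4\omega}+\frac{\mu_1^2}{16\omega^3}\Bigr]+\Bigl(\int W\Bigr)\int_p\Bigl[\frac{\theta^2}{4\varpi}-\frac1{4\omega}+\frac{\mu_1}{8\omega^3}\Bigr]\\&+\frac{\|W\|_2^2}{16}\int_p\Bigl[\frac1{\omega^3}-\frac{\theta^4}{\varpi^3}\Bigr].\end{aligned}\tag{B3}$$

For $|p|>M$ we have $\varpi=\nu[1+\mu_1/(\nu\omega)]^{1/2}$ with $|\mu_1|/(\nu\omega)\le\frac12$. Up to errors $O(\omega^{-5})$, the three brackets are $\mu_1^2/16$, $\mu_1/8$ and $1$ times

$$\frac1{\omega^3}-\frac1{\nu\omega^2}=O(\omega^{-28/9}).$$

They are therefore summable, uniformly in $M$ and $\Lambda$.

For $|p|\le M$ we have $\varpi^2\ge3M^2/8$. The sum of $\theta^4/\varpi^3$ over these modes is thus bounded independently of $M$, whereas the sum of $\omega^{-3}$ is at least $c\ln M$. Consequently

$$Q\ge(c\ln M-C)\|W\|_2^2-C_M(1+\|W\|_2),\tag{B4}$$

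with $c$ and $C$ independent of $M$.

Now $\mathcal E$ is the sum of $Q$, $C_*$, the kinetic, gradient and trace terms on the right of Eq. (30), and

$$\tfrac12\mu\|\chi\|_2^2+\tfrac\lambda4\|\chi\|_4^4+\tfrac14g\|V\|_2^2+\tfrac12f\!\int\! V\ \ge\ -C(1+\|W\|_2^2).$$

The last constant is also independent of $M$. Choosing first $M$ and then $C_*$ sufficiently large proves Eq. (30).

**Initial states.** Let $\tilde V=V(0)+M_0^2P_{M_0}$, so that $h^2=\omega^2+\tilde V$, and let $n_\Lambda=P_\Lambda nP_\Lambda$. Diagonalizing the cutoff Hamiltonian gives

$$\mathrm{Tr}(\omega\gamma)+\tfrac12\mathrm{Tr}(\tilde V\Gamma)=\mathrm{Tr}(h_\Lambda n_\Lambda)+e_\Lambda,\qquad e_\Lambda=\tfrac12\mathrm{Tr}(h_\Lambda-\omega)-\tfrac14\mathrm{Tr}(\tilde V\omega^{-1}).\tag{B5}$$

On the range of $P_\Lambda$ we have $c\omega\le h_\Lambda\le C\omega$. Hence $\mathrm{Tr}(h_\Lambda n_\Lambda)$ is bounded by a constant times the full trace in Eq. (12).

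We evaluate $e_\Lambda$ from Eq. (B1) with $\varpi=\omega$ and $X=P_\Lambda\tilde VP_\Lambda$. Since $h^2\ge c\omega^2$, the matrix $1+X_y$ is bounded below by a positive constant. The remainder after second order is therefore $O(\int_0^\infty\mathrm{Tr}|X_y|^3dy)$.

We use the Kato–Seiler–Simon inequality [18],

$$\mathrm{Tr}\,|F_1(\mathbf x)F_2(-i\nabla)|^6\le\|F_1\|_6^6\int_p|F_2(p)|^6 .$$

In the box it follows by interpolation between the Hilbert–Schmidt and operator norms. With $F_1=|V|^{1/2}$ and $F_2=(\omega^2+y^2)^{-1/2}$, it gives $\mathrm{Tr}|X_y|^3\lesssim(1+\|V\|_3^3)(1+y)^{-3}$, which is integrable. The term $M_0^2P_{M_0}$ changes Eq. (B2) in only finitely many matrix elements. Therefore

$$e_\Lambda+\tfrac14b_\Lambda\|V\|_2^2=\tfrac14\langle V,\ell^\Lambda V\rangle+O(1)=O(1),\tag{B6}$$

where the last step uses $V\in H^{1/2}$.

It remains to check the convergence of the matrix elements. For any $\zeta\in L^2$, the vector $h_\Lambda^{-2}P_\Lambda\zeta$ is the projection of $h^{-2}\zeta$ onto the range of $P_\Lambda$, taken in the inner product defined by $h^2$. Thus $h_\Lambda^{-2}P_\Lambda\to h^{-2}$ strongly, and the same holds for positive powers of these bounded operators. A plane wave $|p\rangle$ with $|p|\le\Lambda$ satisfies $h_\Lambda^{1/2}|p\rangle=h_\Lambda^{-3/2}P_\Lambda h^2|p\rangle$, and $h^2|p\rangle\in L^2$. Hence

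$$h_\Lambda^{\pm1/2}|p\rangle\to h^{\pm1/2}|p\rangle\quad\text{in }L^2 .\tag{B7}$$

The two-point functions of $\hat B$ are bounded operators, by Eq. (12) and the analogue of Eq. (31). Equations (11) and (B7) then show that every matrix element of $\Xi^\Lambda(0)$ converges. In particular, $\mathrm{Tr}(P_M\Gamma)$ and $\mathrm{Tr}(P_{M_0}\Gamma)$ are bounded. Together with Eqs. (B5) and (B6), this bounds $\mathcal E(0)$, as required in Sec. IV D.

**Later times.** At a time $\eta$, define $h$ from the limiting solution with $M_0$ sufficiently large. Define $h_\Lambda$ and $n_\Lambda$ from the cutoff solution at the same time and with the same $M_0$. The potentials converge in $H^{1/2}\subset L^3$, so Eqs. (B5)–(B7) remain valid with uniform constants.

Equations (32), (36), (B5) and (B6) now bound $\mathrm{Tr}(h_\Lambda n_\Lambda)$, and hence $\mathrm{Tr}(\omega n_\Lambda)$. The vectors $h_\Lambda^{-1/2}|p\rangle$ are bounded in $H^1$, so they converge in $H^{1/2}$ as well as in $L^2$. Since $\Xi^\Lambda(\eta)\to\Xi(\eta)$ in $\mathcal X$, Eq. (11) gives $(n_\Lambda)_{pp}\to n_{pp}$. Fatou's lemma yields $\mathrm{Tr}(\omega n)<\infty$, which is statement 4.

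## References

[1] K. H. Cho, J. Y. Ji, S. P. Kim, C. H. Lee, and J. Y. Ryu, "Heisenberg-picture approach to the evolution of the scalar fields in an expanding universe" (1997).

[2] A. Ringwald, Ann. Phys. (N.Y.) **177**, 129 (1987).

[3] D. Boyanovsky, H. J. de Vega, and R. Holman, hep-ph/9310319.

[4] J. Baacke, K. Heitmann, and C. Pätzold, hep-ph/9706274; J. Baacke and C. Pätzold, hep-ph/9906417.

[5] D. Boyanovsky, F. Cooper, H. J. de Vega, and P. Sodano, hep-ph/9802277.

[6] O. Yu. Shvedov, hep-th/9807039.

[7] N. Pinamonti and D. Siemssen, arXiv:1309.6303.

[8] P. Meda, N. Pinamonti, and D. Siemssen, arXiv:2007.14665; H. Gottschalk and D. Siemssen, Ann. Henri Poincaré **22**, 3915 (2021).

[9] B. A. Juárez-Aubry, T. Miramontes, and D. Sudarsky, arXiv:1907.09960.

[10] B. A. Juárez-Aubry, B. S. Kay, T. Miramontes, and D. Sudarsky, arXiv:2205.11671.

[11] S. Galanda, P. Meda, S. Murro, N. Pinamonti, and G. Schmid, arXiv:2604.01047.

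[12] C. Hainzl, M. Lewin, and C. Sparber, math-ph/0412018.

[13] S. Klainerman and M. Machedon, Commun. Pure Appl. Math. **46**, 1221 (1993); Commun. Math. Phys. **279**, 169 (2008).

[14] T. Chen, Y. Hong, and N. Pavlović, Arch. Ration. Mech. Anal. **224**, 91 (2017); M. Grillakis and M. Machedon, Commun. Partial Differ. Equ. **42**, 24 (2017).

[15] M. Lewin and J. Sabin, arXiv:1310.0603.

[16] H. Brezis and T. Gallouet, Nonlinear Anal. **4**, 677 (1980).

[17] J. Ginibre and G. Velo, J. Funct. Anal. **133**, 50 (1995); M. Keel and T. Tao, Am. J. Math. **120**, 955 (1998).

[18] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (American Mathematical Society, Providence, 2005), Theorem 4.1.
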